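\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

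\title[Large prime gaps and the Hardy-Littlewood conjectures]
{Large prime gaps and the\\ Hardy-Littlewood conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of magnitude of the largest gap that is forced by the uniform Hardy-Littlewood conjectures. We construct a set of integers that satisfies these conjectures with error $O(x^{1/2+\eps})$ for all tuples in $[0,\log^3x]$ of size up to $\log x/\log\log x$, but whose largest gap in $[1,x]$ is $o(\log^2x)$. Thus the conjectures, in this form, do not by themselves yield gaps of Cram\'er's order. We also prove that no such set has gaps of smaller order than ours. The common order is expressed through the interval sieve problem.
\end{abstract}

\thanks{MSC Primary: 11N05; 11N35. \textbf{Keywords:} prime gaps, Hardy-Littlewood conjectures, interval sieve, limited independence, vector balancing}

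\maketitle

\section{Introduction}

In this paper, we ask how much the Hardy-Littlewood conjectures say about the largest gap
\[
G_\cA(x):=\max\{b-a:\ a,b\in\N,\ [a,b]\subset[1,x],\ [a,b]\cap\cA=\varnothing\}
\]
of a set $\cA\subset\N$. For the set $\cP$ of primes, the heuristics of Cram\'er~\cite{Cr} and Granville~\cite{Gr} predict that $G_\cP(x)\gg\log^2x$. Unconditional results are far weaker. Writing $\log_k$ for the $k$-fold logarithm, the best of them is
\[
G_\cP(x)\gg\frac{\log x\,(\log_2x)^2\log_4x}{(\log_3x)^2},
\]
which is due to OpenAI~\cite{OAI-G}; see Freiberg~\cite{Fre} for the history.

Assuming a uniform version of the Hardy-Littlewood conjectures, Banks, Ford and Tao~\cite{BFT} came within a factor $\log_2x$ of the prediction. Their argument applies to any set with the conjectured tuple counts. We show that no argument of this kind can reach $\log^2x$, and we find the order of the best bound that such an argument can give.

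\subsection{Random models and the interval sieve}
Given a residue class $a_p\bmod p$ for each prime $p$, put
\[
\cS_z:=\Z\setminus\bigcup_{p\le z}(a_p\bmod p),\qquad
W(y,z):=\min_{(a_p)}\big|[0,y]\cap\cS_z\big|.
\]
As in \cite{BFT}, let
\[
W_y:=W\big(y,(y/\log y)^{1/2}\big),\qquad g(u):=\max\{y\in\N:\ y\ge2,\ W_y\log y\le u\}.
\]
The linear sieve and the choice $a_p=0$ give (see \cite[Section 1.4]{BFT})
\[
\frac{y\log_2y}{\log^2y}\ll W_y\ll\frac y{\log y},
\qquad\text{whence}\qquad
u\ll g(u)\ll\frac{u\log u}{\log_2u}.
\]
It is conjectured that $W_y\sim y/\log y$, and thus that $g(u)\sim u$. The model $\cR$ of \cite{BFT} is obtained by taking the classes $a_p$ at random, and almost surely its largest gap lies between the two values $g((2e^{-\gamma}\pm\eps)\log^2x)$ for large $x$.

Our results involve $g$ at a smaller argument. Define
\[
\Gamma(x):=g\Big(\frac{\log^2x}{\log_2x}\Big).
\]
This function is nondecreasing for large $x$, and it satisfies
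\begin{equation}\label{eq:Gamma}
\frac{\log^2x}{\log_2x}\ll\Gamma(x)\ll\frac{\log^2x}{\log_3x}.
\end{equation}

\subsection{The uniform Hardy-Littlewood conjectures}
By a \emph{tuple} we mean a finite nonempty set $\cH\subset\Z$. Its singular series is
\[
\fS(\cH):=\prod_p\Big(1-\frac{|\cH\bmod p|}p\Big)\Big(1-\frac1p\Big)^{-|\cH|},
\]
and we write
\[
E_\cA(x;\cH):=\big|\{1\le n\le x:n+\cH\subset\cA\}\big|-\fS(\cH)\int_2^x\frac{dt}{\log^{|\cH|}t}.
\]
It is expected that $E_\cP(x;\cH)\ll x^{1/2+\eps}$ with considerable uniformity in $\cH$; see \cite{MS}. Gallagher~\cite{Ga} deduced the Poisson law for gaps of average size from the conjectures for tuples of bounded size. Kuperberg~\cite{Ku} and Jha~\cite{Jha} studied the tails of that law by allowing $|\cH|$ to grow.

For the largest gap, the closest earlier result is \cite[Theorem 1.5]{BFT}. It states that if $\frac{2\log_2x}{\log x}\le\kappa\le\frac12$, and if $E_\cA(x;\cH)\ll x^{1-\kappa}$ for all $\cH\subset[0,\log^2x]$ with $|\cH|\le\frac{\kappa\log x}{2\log_2x}$, then
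\begin{equation}\label{eq:BFT}
G_\cA(x)\gg\frac{\kappa\log^2x}{\log_2x}.
\end{equation}
Gaps of order $\log^2x$ are obtained in \cite[Theorem 1.6]{BFT} from a different hypothesis, which asks for strong cancellation among the errors of much larger tuples.

\subsection{Hardy-Littlewood without large gaps}
Our main result shows that some further hypothesis is indispensable.

\begin{theorem}[Hardy-Littlewood does not imply Cram\'er]\label{thm:main}
There is a set $\cA\subset\N$ such that, for every $\eps>0$,
\begin{equation}\label{eq:HL}
E_\cA(x;\cH)\ll_\eps x^{1/2+\eps}\qquad
\Big(\cH\subset[0,\log^3x],\ \ |\cH|\le\frac{\log x}{\log_2x}\Big),
\end{equation}
and such that $G_\cA(x)\ll\Gamma(x)$. In particular, $G_\cA(x)=o(\log^2x)$.
\end{theorem}

Larger tuples carry no more information at this level of precision; see Section~\ref{sec:larger}. For comparison, a square-root error term is proved for the model $\cR$ in \cite[Theorem 1.3]{BFT} when $|\cH|\le\log^{1/2}x$, and a power saving when $|\cH|\le\log^cx$ with $c<1$ fixed. Those results allow longer shifts than \eqref{eq:HL}, but they do not reach the tuple sizes needed in \eqref{eq:BFT} when $\kappa$ is fixed.

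\subsection{A matching lower bound}
The gaps of this set are as small as possible, even if a much weaker error term is allowed.

\begin{theorem}[The gap forced by Hardy-Littlewood]\label{thm:lower}
Fix $\kappa>0$. Suppose that $\cA\subset\N$ satisfies $E_\cA(x;\cH)\ll x^{1-\kappa}$ uniformly for the tuples in \eqref{eq:HL}. Then $G_\cA(x)\gg_\kappa\Gamma(x)$ for all large $x$.
\end{theorem}

Together, the two theorems describe the possible behavior of the largest gap.

\begin{corollary}[The possible orders of growth]\label{cor:all}
Let $F$ be a positive nondecreasing function with $F(2x)\ll F(x)\ll x^{1/2}$. A set $\cA$ satisfying \eqref{eq:HL} and $G_\cA(x)\asymp F(x)$ exists if and only if $F(x)\gg\Gamma(x)$.
\end{corollary}

Thus \eqref{eq:BFT} is best possible for fixed $\kappa<\frac12$ if $W_y\gg y/\log y$. If the latter bound fails, then \eqref{eq:HL} forces gaps that exceed \eqref{eq:BFT} by an unbounded factor.

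\subsection{Other ranges of uniformity}
At the cost of a weaker power saving, the construction permits very long shifts.

\begin{theorem}[Long shifts]\label{thm:long}
There is a set $\cA\subset\N$ with $G_\cA(x)\asymp\Gamma(x)$ such that, for every $\eps>0$,
\[
E_\cA(x;\cH)\ll_\eps x^{2/3+\eps}\qquad
\Big(\cH\subset\big[0,x^{1/(\log_2x)^2}\big],\ \ |\cH|\le\frac{\log x}{\log_2x}\Big).
\]
\end{theorem}

For smaller tuples the interval sieve problem disappears from the answer. The next result shows that \eqref{eq:BFT} is sharp when $\kappa=2(\log x)^{\alpha-1}\log_2x$.

\begin{theorem}[Smaller tuples]\label{thm:small}
Fix $0<\alpha<1$. There are $\alpha'>\alpha$ and a set $\cA\subset\N$ with $G_\cA(x)\asymp_\alpha\log^{1+\alpha}x$ such that
\[
E_\cA(x;\cH)\ll_\alpha x\exp(-\log^{\alpha'}x)\qquad
\big(\cH\subset[0,\log^3x],\ \ |\cH|\le\log^\alpha x\big).
\]
\end{theorem}

The following table collects these statements.

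\medskip
\begin{center}
\begin{tabular}{llll}
\hline
Tuple size up to & Shifts up to & Error term & Least order of $G_\cA(x)$\\
\hline
$\log x/\log_2x$ & $\log^3x$ & $x^{1/2+\eps}$ & $\Gamma(x)$\\
$\log x/\log_2x$ & $x^{1/(\log_2x)^2}$ & $x^{2/3+\eps}$ & $\Gamma(x)$\\
$\log^\alpha x$ & $\log^3x$ & $x\exp(-\log^{\alpha'}x)$ & $\log^{1+\alpha}x$\\
\hline
\end{tabular}
\end{center}
\medskip

We stress what is not proved here. We obtain no new unconditional bound for $G_\cP(x)$ or for $W_y$, and the true order of the largest prime gap remains open. Nor are our sets evidence against Cram\'er's prediction. They show that a proof of it must use information about the primes beyond the tuple counts above.

\subsection{Open Problems}
\begin{enumerate}
\item Can the exponent $\frac23$ in Theorem~\ref{thm:long} be lowered to $\frac12$?
\item Does a power saving for all tuples in $[0,x^c]$ of size up to $\log x/\log_2x$, with $c>0$ fixed, force gaps of order $\log^2x$?
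\item Does Theorem~\ref{thm:lower} remain true with $[0,\log^2x]$ in place of $[0,\log^3x]$?
\end{enumerate}

\subsection{Plan of the paper}
Section~\ref{sec:remarks} explains the ideas and their sources, and Section~\ref{sec:prelim} contains sieve estimates and other preliminaries. The probabilistic tools are developed in Sections~\ref{sec:prob} and~\ref{sec:sieving}. In Section~\ref{sec:construct} we construct the sets in Theorems~\ref{thm:main}, \ref{thm:long} and~\ref{thm:small}. Theorem~\ref{thm:lower} and Corollary~\ref{cor:all} are proved in Section~\ref{sec:lower}.

\section{Background and Further Remarks}\label{sec:remarks}

Nothing in this section is used in the proofs.

\subsection{Limited independence}
Suppose that each of $m$ points is kept with probability $\theta$. If the choices are independent, all the points are lost with probability about $e^{-m\theta}$. Events of this kind, with $m\theta\approx\log x$, produce Cram\'er's gaps. If the choices are only $K$-wise independent, the same event can be made impossible as soon as $m\theta\ge K+1$. This phenomenon is well known; see Benjamini, Gurel-Gurevich and Peled~\cite{BGP}. Tuple counts test independence only up to $K\approx\log x/\log_2x$, which accounts for the argument of $g$ in $\Gamma(x)$.

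\subsection{The construction}
To turn this observation into a set with the exact singular series and a square-root error term, we proceed in three stages. First we sieve by the primes up to a modest bound $P$, changing the residue classes after every $x^{1/2}$ integers or so. Independent choices would leave too large an error, so each choice is biased against the errors accumulated so far. For this we adapt the self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS}; a related use of biased sampling appears in \cite{DFGR}. Next, a Markov chain supplies the Euler factors of $\fS(\cH)$ at all the primes above $P$, while deleting only about half of the survivors. Finally, a $K$-wise independent thinning produces the correct density without emptying any interval of length $C\Gamma(x)$.

\subsection{The lower bound}
As in \cite[Section 8]{BFT}, we compare $\cA$ with a randomly sifted set by means of the Bonferroni inequalities. The new step is to adjoin to every tuple a fixed auxiliary tuple that omits exactly one class modulo each small prime. This isolates an extremal configuration of the interval sieve at the price of only $o(\log x/\log_2x)$ extra points.

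\subsection{Connection to Jacobsthal's function}
We need to sieve an interval of length $o(\log^2x)$ by primes somewhat larger than $\log x$, with arbitrary classes. This is beyond the range of the linear sieve. We use the estimate behind OpenAI's recent quadratic bound for Jacobsthal's function~\cite{OAI-J}, which is stated as Lemma~\ref{lem:OAI} below. That work is at present a preprint. Theorem~\ref{thm:small} is independent of it.

\subsection{Larger tuples}\label{sec:larger}
When $|\cH|=\lfloor\log x/\log_2x\rfloor$, the main term in $E_\cA(x;\cH)$ is at most $x^{1/2+o(1)}$, by Lemma~\ref{lem:SS}. On passing to a subtuple, we see that \eqref{eq:HL} already bounds the number of occurrences of any larger tuple in $[0,\log^3x]$ by $O(x^{1/2+\eps})$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on we abbreviate $L:=\log x$ and $\ell:=\log_2x$. Intervals are sets of integers, and $p$ is a prime. Implied constants and the positive constants $c$ are absolute unless we indicate otherwise, and $o(1)$ refers to $x\to\infty$, uniformly in $\cH$. By \emph{random classes} we mean independent and uniformly distributed classes $a_p$. We put
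\[
\Theta_z:=\prod_{p\le z}\Big(1-\frac1p\Big),\qquad
V_\cH(z):=\prod_{p\le z}\Big(1-\frac{|\cH\bmod p|}p\Big),
\]
so that $\P(n+\cH\subset\cS_z)=V_\cH(z)$ for random classes and every $n$. Mertens' estimates are used without comment.

\subsection{Various inequalities}

\begin{lemma}[Freedman's inequality \cite{Fr}]\label{lem:Fr}
Let $\xi_1,\dots,\xi_n$ be martingale differences with $|\xi_i|\le D$, whose conditional variances always have sum at most $V$. Then
\[
\P\Big(\Big|\sum_i\xi_i\Big|\ge t\Big)\le2\exp\Big\{-\frac{t^2}{2V+2Dt/3}\Big\}\qquad(t>0).
\]
\end{lemma}

\begin{lemma}[Size of the singular series]\label{lem:SS}
If $\cH\subset[0,x]$ and $k:=|\cH|\le2L/\ell$, then $2^k\fS(\cH)\le x^{o(1)}$.
\end{lemma}

\begin{proof}
For $h\in\cH$ let $D_h:=\prod_{h'\in\cH\setminus\{h\}}|h-h'|\le x^k$. With $\nu:=|\cH\bmod p|$, the Euler factor at $p$ is at most $(1-1/p)^{-(k-\nu)}$, and at least $k-\nu$ of the numbers $D_h$ are divisible by $p$. Hence
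\[
\fS(\cH)\le\prod_{h\in\cH}\frac{D_h}{\varphi(D_h)}\le(O(\ell))^k.\qedhere
\]
\end{proof}

\begin{lemma}[Classical sieve bounds]\label{lem:sieve}
Let $y$ be large, and let the classes $a_p$ be arbitrary.
\begin{enumerate}
\item[(a)] If $p>z\ge y^{1/4}$, every class modulo $p$ contains
$O\big(y/(\min\{p,y^{3/5}\}\log y)\big)$ elements of $[0,y]\cap\cS_z$.
\item[(b)] For fixed $0<\beta<\frac12$ we have $W(y,y^\beta)\gg_\beta y/\log y$.
\end{enumerate}
\end{lemma}

Part (a) is the upper bound sieve \cite[Theorem 3.8]{MV} when $p\le y^{2/3}$, and is trivial otherwise. Part (b) is the linear sieve lower bound \cite[Chapter 12]{FI}.

\subsection{The interval sieve near the square root}

\begin{lemma}[OpenAI {\cite[Theorem 1.2]{OAI-J}}]\label{lem:OAI}
Let $z$ be large and $N:=\lfloor z^2/\log^2z\rfloor$. For every choice of the classes $a_p$,
\[
\big|[1,N]\cap\cS_z\big|\gg\frac{N\log_2z}{\log^2z}.
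\]
\end{lemma}

\begin{lemma}[Stability of $W_y$]\label{lem:W}
For large $y$ we have
\begin{equation}\label{eq:Wz}
W(y,z)\asymp W_y\qquad\big(y^{1/2}(\log y)^{-10}\le z\le\tfrac13y^{1/2}\log y\big).
\end{equation}
If $T,y,y'$ are positive integers and $y$ is large in terms of $T$, then
\begin{equation}\label{eq:WT}
W_{y'}\gg TW_y\qquad\big(T(y+1)\le y'\le T(y+2)\big),
\end{equation}
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $z_1<z_2$ be the endpoints of the range in \eqref{eq:Wz}. Since $y\ll z_2^2/\log^2z_2\le y$, Lemma~\ref{lem:OAI} gives $W(y,z_2)\gg y\log_2y/\log^2y$. Taking classes that attain $W(y,z_2)$ and using Lemma~\ref{lem:sieve}(a), we find that
\[
W(y,z_1)-W(y,z_2)\ll\frac y{\log y}\sum_{z_1<p\le z_2}\frac1p\ll\frac{y\log_2y}{\log^2y}\ll W(y,z_2).
\]
As $W(y,z)$ is nonincreasing in $z$, this proves \eqref{eq:Wz}. The interval $[0,y']$ contains $T$ disjoint translates of $[0,y]$, so $W(y',y^{1/2})\ge TW(y,y^{1/2})$. Applying \eqref{eq:Wz} to both sides gives \eqref{eq:WT}.
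\end{proof}

\section{Three probabilistic lemmas}\label{sec:prob}

We start with the form of limited independence that we need (compare \cite{BGP}).

\begin{lemma}[Thinning that leaves a point]\label{lem:thin}
Let $\cV$ be a set of $m$ elements, let $K\in\N$, and let $0<\theta<1$ satisfy $m\theta\ge K+1$. There is a random subset $\cT\subset\cV$ that is never empty and satisfies $\P(\cH\subset\cT)=\theta^{|\cH|}$ for all $\cH\subset\cV$ with $|\cH|\le K$.
\end{lemma}

\begin{proof}
For $0\le j\le m$ put
\[
\pi_j:=\binom mj\theta^j(1-\theta)^{m-j},\qquad
\pi_j':=\pi_j-(-1)^j\binom{K+1}j\pi_0.
\]
Since $(m-i)\theta\ge K+1-i$ for $i\ge0$, we have $\pi_j/\pi_0\ge\binom mj\theta^j\ge\binom{K+1}j$. Thus $\pi_j'\ge0$, and $\pi_0'=0$. Moreover, $\sum_j\pi_j'f(j)=\sum_j\pi_jf(j)$ for every polynomial $f$ of degree at most $K$. Choose $j$ with probability $\pi'_j$, and then let $\cT$ be a uniformly random subset of size $j$. The claim for $|\cH|=k$ follows on taking $f(j):=\binom jk/\binom mk$.
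\end{proof}

The next lemma shows that the correlations caused by large primes can be imposed on a random set of any density up to $\frac12$.

\begin{lemma}[Prescribing the large Euler factors]\label{lem:Euler}
Let $\cV$ be a set of $m\ge1$ elements, and let $0<\theta\le\frac12$. Let $(\eps_i)$ be a finite or infinite sequence of positive numbers with $\sigma:=(\sum_i\eps_i^2)^{1/2}\le1/(100m)$, and put
\[
\Phi(s):=\prod_i(1-s\eps_i)(1-\eps_i)^{-s}.
\]
There is a unique law for a random subset $\cT\subset\cV$ such that
\begin{equation}\label{eq:Phi}
\P(\cH\subset\cT)=\theta^{|\cH|}\Phi(|\cH|)\qquad(\cH\subset\cV).
\end{equation}
It is invariant under permutations of $\cV$, and its density with respect to independent sampling with probability $\theta$ lies between $1-9m\sigma$ and $1+9m\sigma$.
\end{lemma}

\begin{proof}
Uniqueness, and hence invariance, follows by inclusion-exclusion. For complex $s$ with $|s|\le1/(2\sigma)$ we have $|\log\Phi(s)|\le(|s|^2+|s|)\sigma^2$, so that $|\Phi(s)|\le2$. By Cauchy's estimate, $|\Phi^{(j)}(t)|\le2\,j!\,(4\sigma)^j$ for $0\le t\le m$. For $j\le m$, the same bound holds for the $j$-th forward difference
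\[
c_j:=\sum_{i=0}^j(-1)^{j-i}\binom ji\Phi(i)=\int_{[0,1]^j}\Phi^{(j)}(t_1+\dots+t_j)\,dt_1\cdots dt_j .
\]
Consider
\[
f(\cT):=\sum_{J\subset\cV}c_{|J|}\prod_{h\in J}\frac{\one(h\in\cT)-\theta}{1-\theta}.
\]
Each factor in the product has absolute value at most one, and $c_0=1$. Therefore
\[
|f(\cT)-1|\le2\sum_{j\ge1}(4m\sigma)^j\le9m\sigma<1.
\]
Under independent sampling, the product indexed by $J$, multiplied by $\one(\cH\subset\cT)$, has mean $\theta^{|\cH|}$ if $J\subset\cH$ and mean zero otherwise. So if $|\cH|=k$, then $f(\cT)\one(\cH\subset\cT)$ has mean $\theta^k\sum_j\binom kjc_j=\theta^k\Phi(k)$. Hence $f$ is the required density.
\end{proof}

Note that $0<\Phi(k)\le1$ for integers $0\le k\le m$, by Bernoulli's inequality.

The last lemma is a version of the self-balancing walk \cite{ALS} in which one chooses samples rather than signs.

\begin{lemma}[Balanced sampling]\label{lem:balance}
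Let $\Omega$ be a finite set, and let $v:\Omega\to\R^N$ satisfy $\sum_\omega v(\omega)=0$ and $\|v(\omega)\|_2\le1$ for all $\omega$. Let $n\in\N$, and let $\Omega'\subset\Omega$ have size at most $|\Omega|/(8n)$. Then there are $\omega_1,\dots,\omega_n\in\Omega\setminus\Omega'$ such that
\[
\max_{j\le n}\Big\|\sum_{i\le j}v(\omega_i)\Big\|_\infty\le\Lambda:=6\log\big(8n(N+|\Omega|)\big).
\]
\end{lemma}

\begin{proof}
The \emph{test vectors} are the $v(\omega)$ and the $N$ coordinate vectors. Start with $w_0:=0$. At step $j$, stop if $|\langle w_{j-1},u\rangle|>\Lambda$ for some test vector $u$. Otherwise choose $\omega_j=\omega$ with probability
\[
\frac1{|\Omega|}\Big(1-\frac{\langle w_{j-1},v(\omega)\rangle}\Lambda\Big),
\]
and put $w_j:=w_{j-1}+v(\omega_j)$. These probabilities lie in $[0,2/|\Omega|]$ and have sum one.

Let $\Sigma:=|\Omega|^{-1}\sum_\omega v(\omega)v(\omega)^{\mathsf T}$, a symmetric matrix with eigenvalues in $[0,1]$, and let $A:=I-\Sigma/\Lambda$. The conditional mean of $v(\omega_j)$ is $-\Sigma w_{j-1}/\Lambda$. Put $\xi_j:=v(\omega_j)+\Sigma w_{j-1}/\Lambda$, with $\xi_j:=0$ once the process has stopped. These are martingale differences of norm at most $2$, and for any vector $u$ the conditional variance of $\langle\xi_j,u\rangle$ is at most $2\langle\Sigma u,u\rangle$. While the process runs we have $w_j=Aw_{j-1}+\xi_j$, so $w_j$ equals
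\[
w_j':=\sum_{i\le j}A^{j-i}\xi_i .
\]

Fix $j$ and a test vector $u$. Then $\langle w'_j,u\rangle=\sum_{i\le j}\langle\xi_i,A^{j-i}u\rangle$ is a sum of martingale differences bounded by $2$. Their conditional variances have sum at most
\[
2\sum_{r\ge0}\langle\Sigma A^ru,A^ru\rangle\le2\Lambda,
\]
because $\sum_{r\ge0}\lambda(1-\lambda/\Lambda)^{2r}\le\Lambda$ for $0\le\lambda\le1$. By Lemma~\ref{lem:Fr}, we have $|\langle w'_j,u\rangle|>\Lambda$ with probability at most $2e^{-3\Lambda/16}$.

With probability at least $\frac34$, therefore, this happens for no pair $(j,u)$. In that case the process never stops, and the stated bound holds. Finally, the probability that some $\omega_j$ lies in $\Omega'$ is at most $2n|\Omega'|/|\Omega|\le\frac14$.
\end{proof}

\section{Random sieving of a short interval}\label{sec:sieving}

Precise concentration estimates for $|[0,y]\cap\cS_z|$ are given in \cite[Sections 5 and 6]{BFT}. We need only a lower bound of the right order, but for shorter intervals.

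\begin{lemma}[Many survivors]\label{lem:many}
Let $y$ be large, let $y^{0.47}\le z\le y^{0.6}$ and $P>2y$, and put
\[
W:=W(y,z),\qquad\mu:=\frac{W\Theta_P}{10\,\Theta_{2y}}\asymp W\Theta_P\log y.
\]
For random classes,
\[
\P\Big(\big|[0,y]\cap\cS_P\big|<\frac\mu2\Big)\le2\exp\Big\{-\frac{cWz\log y}y\Big\}+e^{-\mu/7}.
\]
\end{lemma}

\begin{proof}
We may assume that $W>0$. Write $S_t:=|[0,y]\cap\cS_t|$, and condition on the classes $a_p$ with $p\le z$, so that $S_z\ge W$. For $z<p\le2y$, let $X_p$ be the number of elements of $[0,y]\cap\cS_z$ in the class $a_p$. These variables are independent, and Lemma~\ref{lem:sieve}(a) gives $0\le X_p\le D$ with $D\ll y/(z\log y)$. Their sum has mean
\[
S_z\sum_{z<p\le2y}\frac1p\le0.8\,S_z
\]
and variance at most $DS_z$. By Lemma~\ref{lem:Fr}, it exceeds $0.9\,S_z$ with probability at most $2\exp(-cS_z/D)$. Outside this event we have $S_{2y}\ge W/10$.

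A prime $p>2y$ removes at most one survivor. If $r$ survivors remain before $p$ is used, then for $0<s<1$ the conditional mean of $(1-s)^{S_p}$ is
\[
(1-s)^r+\frac{rs}p(1-s)^{r-1}\le\big(1-s(1-1/p)\big)^r.
\]
We iterate this from the largest prime downward, starting with $s=\frac12$. Conditional on any classes for which $S_{2y}\ge W/10$, this gives
\[
\E\,2^{-S_P}\le\Big(1-\frac{\Theta_P}{2\Theta_{2y}}\Big)^{W/10}\le e^{-\mu/2}.
\]
Markov's inequality now bounds the conditional probability that $S_P<\mu/2$ by $(2/e)^{\mu/2}\le e^{-\mu/7}$.
\end{proof}

\section{Sets without large gaps}\label{sec:construct}

We work in one dyadic interval at a time. Let $x$ and $B$ be powers of two, with $x$ large and $x^{1/4}\le B\le x^{1/2}$. Let $y,Y,K$ be positive integers such that
\begin{equation}\label{eq:params}
y\le L^2,\qquad L^3\le Y\le\exp(2L/\ell^2),\qquad\ell^{1/2}\log Y\le K\le2L/\ell.
\end{equation}
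A tuple $\cH\subset[0,Y]$ with $|\cH|\le K$ is called \emph{relevant}. There are at most $(Y+2)^K\le\exp(L^2)$ of these. Put
\[
P:=Y^8,\qquad\eta:=\frac1{L\Theta_P},\qquad M:=8KL\Theta_P,
\]
so that
\begin{equation}\label{eq:etaM}
\eta\asymp\frac{\log Y}L\ll\frac1{\ell^2},\qquad M\gg L\ell^{1/2}.
\end{equation}
For $\ba=(a_p)$ in $\Omega:=\prod_{p\le P}\Z/p\Z$, let $\cS_P(\ba)$ be the corresponding sifted set. For relevant $\cH$, define
\[
v_\cH(\ba):=\eta^{|\cH|}\Big(\frac1B\big|\{1\le n\le B:n+\cH\subset\cS_P(\ba)\}\big|-V_\cH(P)\Big).
\]
This function has mean zero on $\Omega$, and $|v_\cH(\ba)|\le\eta^{|\cH|}\le1$.

Let $t_j:=x+jB$, and split $(x,2x]$ into the \emph{blocks} $I_j:=(t_{j-1},t_j]$, where $1\le j\le x/B$. Fix a partition of $[1,B]$ into intervals having between $y+1$ and $2y+2$ elements. We call these intervals, and their translates by the $t_{j-1}$, \emph{cells}. A sequence $\ba_1,\dots,\ba_{x/B}$ in $\Omega$ determines the set
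\[
\cS:=\bigcup_j\big(t_{j-1}+([1,B]\cap\cS_P(\ba_j))\big)\subset(x,2x].
\]
A cell in $(x,2x]$ is \emph{poor} if it has fewer than $M$ elements of $\cS$.

\begin{proposition}[From a sifted set to a set without large gaps]\label{prop:main}
Suppose that there are at most $r$ poor cells, and that $\Delta\ge1$ satisfies
\begin{equation}\label{eq:Delta}
\Big|\sum_{j\le J}v_\cH(\ba_j)\Big|\le\Delta\qquad(\cH\text{ relevant},\ J\le x/B).
\end{equation}
Then there is a set $\cA_x\subset(x,2x]$ that meets every cell in $(x,2x]$ and satisfies
\begin{multline}\label{eq:dyadic}
\big|\{x<n\le X:n+\cH\subset\cA_x\}\big|\\
=\fS(\cH)\int_x^X\frac{dt}{\log^{|\cH|}t}+O\Big(rY+x^{o(1)}\Big(\frac xB+B\Delta\Big)\Big)
\end{multline}
for all relevant $\cH$ and all $X\in[x,2x]$.
\end{proposition}

We first deduce the three existence theorems. In each case $\cA$ is the union of the sets $\cA_x$ over all large powers of two. To estimate $E_\cA(X;\cH)$, let $x_0$ be the least power of two with $x_0\ge X^{1/2}$. The range $[1,x_0]$ contributes at most $X^{1/2+o(1)}$, by Lemma~\ref{lem:SS}. For the remaining $O(\log X)$ dyadic ranges we have $L\le\log X\le2L$, and our parameters will be such that the tuples in the theorem are relevant in each of them. Replacing $\cA_x$ by $\cA$ changes the left side of \eqref{eq:dyadic} by at most $Y$. Also, an interval that misses $\cA$ meets at most two cells. It therefore suffices to bound $y$ and the error in \eqref{eq:dyadic}.

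Throughout, $\delta$ denotes the probability that $|[0,y]\cap\cS_P|<M$ for random classes. By translation, a given cell in $I_j$ is poor with probability at most $\delta$ when $\ba_j$ is uniform.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B\asymp x^{1/2}$, and put
\[
Y:=\lceil8L^3\rceil,\qquad K:=\lfloor2L/\ell\rfloor,\qquad y:=T(\Gamma(x)+2),
\]
where the integer $T$ is a large absolute constant. By \eqref{eq:Gamma}, the conditions \eqref{eq:params} hold for large $x$, and $\log y\asymp\ell$. The definition of $g$ gives $W_{\Gamma(x)+1}\gg L^2/\ell^2$. With $z:=\frac13y^{1/2}\log y$, Lemma~\ref{lem:W} then shows that
\[
W:=W(y,z)\gg TL^2/\ell^2.
\]
In Lemma~\ref{lem:many} we thus have $\mu\gg TL^2\Theta_P/\ell\gg TM$, and we fix $T$ so that $\mu\ge2M$. By \eqref{eq:Gamma},
\[
\frac{Wz\log y}y\gg\frac{L^2}{y^{1/2}}\gg L(\log_3x)^{1/2}.
\]
In view of \eqref{eq:etaM}, it follows that
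\begin{equation}\label{eq:delta}
\delta\le x^{-3}.
\end{equation}

Let $v(\ba)$ be the vector with coordinates $v_\cH(\ba)$, for $\cH$ relevant. Here $\eta\ll\ell/L$, so $(Y+1)\eta^2\le u$ for some $u\asymp L\ell^2$. Since $u\ge K$,
\[
\|v(\ba)\|_2^2\le\sum_{k\le K}\frac{u^k}{k!}\le\Big(\frac{eu}K\Big)^K=\ell^{O(K)}=x^{o(1)}.
\]
Let $\Omega'$ be the set of $\ba$ for which some cell in $[1,B]$ has fewer than $M$ elements of $\cS_P(\ba)$. By \eqref{eq:delta}, $|\Omega'|\le x^{-2}|\Omega|$. Also $\log|\Omega|\ll P\ll L^{24}$. We apply Lemma~\ref{lem:balance}, with $n:=x/B$, to a rescaling of $v$. This gives a sequence $(\ba_j)$ with no poor cells that satisfies \eqref{eq:Delta} with $\Delta=x^{o(1)}$. The error in \eqref{eq:dyadic} is then $x^{1/2+o(1)}$, and $y\ll\Gamma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Keep $K$ and $y$ as above, but take $Y:=\lfloor\exp(2L/\ell^2)\rfloor$ and $B\asymp x^{1/3}$. The conditions \eqref{eq:params} hold, and the proof of \eqref{eq:delta} is unchanged.

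This time choose the $\ba_j$ independently and uniformly. By Lemma~\ref{lem:Fr}, each sum in \eqref{eq:Delta} exceeds $\Delta:=(x/B)^{1/2}L^2$ in absolute value with probability $O(\exp(-cL^4))$. By Markov's inequality, there are at most $4\delta x$ poor cells with probability at least $\frac34$. A union bound therefore gives a sequence for which the error in \eqref{eq:dyadic} is
\begin{equation}\label{eq:iid}
O\big(\delta xY+x^{2/3+o(1)}\big).
\end{equation}
With \eqref{eq:delta}, this proves the theorem apart from the lower bound for $G_\cA(x)$, which is Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Constants in this proof may depend on $\alpha$. Take $B\asymp x^{1/3}$ and
\[
Y:=\lceil8L^3\rceil,\qquad K:=\lfloor2L^\alpha\rfloor,\qquad y:=\lceil TL^{1+\alpha}\rceil,\qquad z:=y^\beta,
\]
where $\max\{0.47,\alpha/(1+\alpha)\}<\beta<\frac12$. By Lemma~\ref{lem:sieve}(b) we have $W(y,z)\gg y/\log y$. So in Lemma~\ref{lem:many} we have $\mu\gg y\Theta_P\gg TM$, and we fix $T$ so that $\mu\ge2M$. Then $\delta\ll\exp(-cL^{\beta(1+\alpha)})$.

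Independent sampling again leads to \eqref{eq:iid}. This gives the required error term for any $\alpha'$ strictly between $\alpha$ and $\beta(1+\alpha)$, together with the upper bound for $G_\cA(x)$. The lower bound is \eqref{eq:BFT} with $\kappa:=2L^{\alpha-1}\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\cN_j$ be the set of $n$ for which $[n,n+Y]$ lies in $I_j$ and meets no poor cell. Then
\begin{equation}\label{eq:Nj}
\sum_j(B-|\cN_j|)\ll Y(r+x/B).
\end{equation}
Put $\theta_j:=2/(\Theta_P\log t_j)$, so that $\eta\le\theta_j\le2\eta<1$. Below, $\cH$ is a relevant tuple, $k:=|\cH|$, and $J\le x/B$.

\smallskip
\emph{The primes above $P$.}
Apply Lemma~\ref{lem:Euler} with $m:=Y+1$, $\theta:=\frac12$, and the sequence $(1/p)_{p>P}$, for which $\sigma\le Y^{-4}$. We obtain a symmetric law $\nu$ on $\{0,1\}^{Y+1}$ that gives each point mass $(1+O(Y^{-3}))2^{-Y-1}$. Since $P>Y$, the function $\Phi$ of that lemma satisfies
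\begin{equation}\label{eq:exact}
\Phi(k)\,\Theta_P^{-k}\,V_\cH(P)=\fS(\cH).
\end{equation}

We generate bits $u_n$ for $x<n\le2x+Y$ as follows. The first $Y+1$ bits have law $\nu$. Each later bit is drawn from the conditional law of the last coordinate under $\nu$, given that the other coordinates are the preceding $Y$ bits. By symmetry and induction, any $Y+1$ consecutive bits have law $\nu$. Given all the earlier bits, each bit equals $1$ with probability $\frac12+O(Y^{-3})$. Let $\cU:=\{n:u_n=1\}$, and put
\[
Z(\cH,J):=\sum_{j\le J}\theta_j^k\,\big|\{n\in\cN_j:n+\cH\subset\cS\cap\cU\}\big|.
\]
By \eqref{eq:Phi}, $\P(n+\cH\subset\cU)=2^{-k}\Phi(k)$. Using \eqref{eq:Nj}, \eqref{eq:exact} and the identity $\theta_j/2=\eta L/\log t_j$, we find that
\[
\E Z(\cH,J)=\fS(\cH)\sum_{j\le J}\frac B{\log^kt_j}
+\Phi(k)B\sum_{j\le J}\Big(\frac L{\log t_j}\Big)^kv_\cH(\ba_j)+O\big(Y(r+x/B)\big).
\]
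By monotonicity, the first sum is $\int_x^{t_J}(\log t)^{-k}dt+O(B)$. The second sum is $O(\Delta)$, by \eqref{eq:Delta} and partial summation. With Lemma~\ref{lem:SS} and the bound $Y\le x^{o(1)}$, this gives
\begin{equation}\label{eq:EZ}
\E Z(\cH,J)=\fS(\cH)\int_x^{t_J}\frac{dt}{\log^kt}+O\Big(rY+x^{o(1)}\Big(\frac xB+B\Delta\Big)\Big).
\end{equation}

Next we show that $Z(\cH,J)$ is concentrated. Consider two histories that differ only in their last bit. After any history, each string of $Y$ further bits has probability at least $2^{-Y-1}$. We may therefore couple the two continuations, $Y$ bits at a time, so that each new group agrees with probability at least $\frac12$. Once a whole group agrees, the continuations can be kept equal. The expected number of $n$ for which they differ somewhere in $[n,n+Y]$ is thus $O(Y)$.

Consequently, revealing one bit changes the conditional mean of $Z(\cH,J)$ by $O(Y)$. By Lemma~\ref{lem:Fr}, the inequality
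\begin{equation}\label{eq:conc}
|Z(\cH,J)-\E Z(\cH,J)|\le x^{1/2}YL^2
\end{equation}
fails with probability $O(\exp(-cL^4))$. By the same lemma, a cell that is not poor has fewer than $M/4$ elements of $\cS\cap\cU$ with probability $O(e^{-cM})$, which is $O(x^{-2})$ by \eqref{eq:etaM}. So we can fix $\cU$ such that \eqref{eq:conc} holds for all $\cH$ and $J$, and such that every cell that is not poor has at least $M/4$ elements of $\cS\cap\cU$.

\smallskip
\emph{The final thinning.}
Let $C\subset I_j$ be a cell that is not poor. Then
\[
\theta_j\,|C\cap\cS\cap\cU|\ge\eta M/4=2K\ge K+1.
\]
Use Lemma~\ref{lem:thin}, with $\theta:=\theta_j$, to choose a nonempty subset of $C\cap\cS\cap\cU$, independently for different cells. From each poor cell take its least element. Let $\cA_x$ be the set of all the chosen integers. It meets every cell in $(x,2x]$.

For $n\in\cN_j$, the tuple $n+\cH$ has at most $K$ elements in any cell, and hence
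\[
\P(n+\cH\subset\cA_x)=\theta_j^k\,\one(n+\cH\subset\cS\cap\cU).
\]
It follows that
\[
Z'(\cH,J):=\sum_{j\le J}\big|\{n\in\cN_j:n+\cH\subset\cA_x\}\big|
\]
has mean $Z(\cH,J)$. Changing the choice in one cell changes $Z'(\cH,J)$ by $O(Y)$. By Lemma~\ref{lem:Fr} and a union bound, we can fix $\cA_x$ so that $|Z'(\cH,J)-Z(\cH,J)|\le x^{1/2}YL^2$ for all $\cH$ and $J$.

Combining this with \eqref{eq:Nj}, \eqref{eq:EZ} and \eqref{eq:conc}, and recalling that $x/B\ge x^{1/2}$, we obtain \eqref{eq:dyadic} for $X=t_J$. Passing to a general $X$ changes the count and the main term by at most $Bx^{o(1)}$. This completes the proof.
\end{proof}

\section{The gap forced by Hardy-Littlewood}\label{sec:lower}

We begin with the auxiliary tuple.

\begin{lemma}[A tuple that determines the small classes]\label{lem:detector}
Let $x$ be large, put $w:=L/\ell^5$, and fix a class $b_p\bmod p$ for each $p\le w$. There is a tuple $\cD\subset(L^2,L^3]$ of size $O(L/\ell^2)$ which, for each $p\le w$, meets every class modulo $p$ except $b_p$, and which satisfies $V_\cD(x)\ge x^{-o(1)}$.
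\end{lemma}

\begin{proof}
Put $b_p:=0$ for $w<p\le L$. Let $\cB$ be the set of integers in $(L^2,L^3]$ that avoid $b_p\bmod p$ for every $p\le L$.

Fix $p\le w$ and a class $b\not\equiv b_p\bmod p$. The integers of $(L^2,L^3]$ in this class form a progression with at least $L^3/(2w)\ge L^2$ terms. Each prime up to $L$ excludes at most one residue class of the index. Cutting the progression into pieces and applying Lemma~\ref{lem:OAI} with $z:=L$ to each, we see that it has $\gg L^3/(w\ell^2)$ elements of $\cB$.

A uniformly random element of $\cB$ therefore lies in the class $b$ with probability $\gg1/(w\ell^2)$. There are at most $w^2$ pairs $(p,b)$. So with positive probability, a sample of $O(w\ell^3)$ independent elements of $\cB$ meets all of these classes. Let $\cD$ be such a sample, and put $d:=|\cD|\ll L/\ell^2$. Since $\cD$ omits a class modulo every $p\le L$, and $2d\le L$, we have
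\[
V_\cD(x)\ge\prod_{p\le2d}\frac1p\prod_{2d<p\le x}\Big(1-\frac dp\Big)\ge e^{-O(d\ell)}=x^{-o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\kappa\le\frac14$. Following \cite{BFT}, let $z(t)$ be the largest prime with $\Theta_{z(t)}^{-1}\le\log t$. For $x^{1/2}\le t\le x$ we have $x^{0.28}\le z(t)\le x$ and $\Theta_{z(t)}\log t=1+O(1/z(t))$. Hence, for a tuple $\cH$ of size $k$ as in \eqref{eq:HL},
\[
\frac{\fS(\cH)}{\log^kt}=V_\cH(z(t))\Big(1+O\Big(\frac{k^2}{z(t)}\Big)\Big)=V_\cH(z(t))+O(x^{-1/4}).
\]
The range $t\le x^{1/2}$ is negligible by Lemma~\ref{lem:SS}. For random classes, the hypothesis thus becomes
\begin{equation}\label{eq:compare}
\big|\{1\le n\le x:n+\cH\subset\cA\}\big|=\int_{x^{1/2}}^x\P(\cH\subset\cS_{z(t)})\,dt+O(x^{1-\kappa}).
\end{equation}

Let $K$ be the largest odd integer not exceeding $\kappa L/(10\ell)$. Let $T$ be a large integer depending on $\kappa$, and put
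\[
y:=\lfloor\Gamma(x)/T\rfloor-1,\qquad w:=L/\ell^5.
\]
By \eqref{eq:Gamma}, for large $x$ we have $y+2\le L^2$, and $w$ lies in the range of \eqref{eq:Wz}. Choose classes $b_p$, for $p\le w$, that attain the minimum $W(y,w)$, and let $\cV$ be the set of their survivors in $[0,y]$. By Lemma~\ref{lem:W} and the definition of $g$,
\[
1\le m:=|\cV|\ll W_y\ll\frac{W_{\Gamma(x)}}T\ll\frac{L^2}{T\ell^2}.
\]
Let $\cD$ be the tuple given by Lemma~\ref{lem:detector} for these classes, and put $d:=|\cD|$. It is disjoint from $[0,y]$, and $d+K\le L/\ell$.

Let $Q$ be the number of $n\in[1,x]$ such that $n+\cD\subset\cA$ and $[n,n+y]\cap\cA=\varnothing$. For every integer $N\ge0$, the Bonferroni inequalities give
\[
\one(N=0)\ge\sum_{j=0}^K(-1)^j\binom Nj\ge\one(N=0)-\binom N{K+1}.
\]
The first of these shows that
\[
Q\ge\sum_{\substack{\cH\subset[0,y]\\0\le|\cH|\le K}}(-1)^{|\cH|}\,\big|\{1\le n\le x:n+(\cD\cup\cH)\subset\cA\}\big|.
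\]
The sum has at most $(y+2)^K\le x^{\kappa/5}$ terms. We apply \eqref{eq:compare} to each term and then use the second inequality. With $N_t:=|[0,y]\cap\cS_{z(t)}|$, the result is
\begin{equation}\label{eq:Q}
Q\ge\int_{x^{1/2}}^xV_\cD(z(t))\;
\E\Big[\one(N_t=0)-\binom{N_t}{K+1}\,\Big|\,\cD\subset\cS_{z(t)}\Big]\,dt-O(x^{1-4\kappa/5}).
\end{equation}

Fix $t$ and condition on the event $\cD\subset\cS_{z(t)}$. The classes $a_p$ with $p\le z(t)$ remain independent, each being uniform among the classes that miss $\cD$. In particular, $a_p=b_p$ for every $p\le w$. Hence $N_t\le|\cT|$, where $\cT$ is the set of elements of $\cV$ that survive the primes in $(L^{10},z(t)]$.

The elements of $\cV\cup\cD$ are distinct modulo each of these primes. So $\cT$ satisfies \eqref{eq:Phi} with
\[
\eps_p:=\frac1{p-d},\qquad\theta:=\prod_{L^{10}<p\le z(t)}(1-\eps_p)\asymp\frac\ell L,\qquad m\sigma\ll L^{-3}.
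\]
We have $m\theta\ll L/(T\ell)$, and we fix $T$ so large that $m\theta\le K/10$. By Lemma~\ref{lem:Euler},
\[
\P(\cT=\varnothing)\ge\tfrac12(1-\theta)^m\ge\tfrac12e^{-K/5},
\qquad
\E\binom{|\cT|}{K+1}\le\frac{(m\theta)^{K+1}}{(K+1)!}\le e^{-K}.
\]
The conditional expectation in \eqref{eq:Q} is therefore at least $e^{-K}=x^{-o(1)}$. Since $V_\cD(z(t))\ge V_\cD(x)\ge x^{-o(1)}$, we conclude that $Q\ge x^{1-o(1)}$. In particular, some $n\le x-y$ is counted by $Q$, and so $G_\cA(x)\ge y\gg_\kappa\Gamma(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The condition $F(x)\gg\Gamma(x)$ is necessary by Theorem~\ref{thm:lower}. If it holds, take the set of Theorem~\ref{thm:main} and delete its elements in $(2^j,2^j+F(2^j)]$ for all large $j$. Each tuple count in \eqref{eq:HL} changes by $O(x^{1/2}\log x)$, so \eqref{eq:HL} is preserved. The largest gap of the new set is $\gg F(x/4)\gg F(x)$, and it is $\ll F(x)+\Gamma(x)\ll F(x)$.
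\end{proof}

\end{document}
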